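\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\twr}{\operatorname{twr}}

\begin{document}
\title{A Note on the Erd\H{o}s--Hajnal Problem for Monotone Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $s>k$ and $t$, let $r_k(s,t;P_n)$ be the least $N$ such that each red/blue coloring of the $k$-subsets of $[N]$ has $s$ vertices spanning at least $t$ red edges or a blue monotone tight path on $n$ vertices. Mubayi (\emph{European J. Combin. 2017}) introduced this ordered version of a problem of Erd\H{o}s and Hajnal, and left its tower growth rate for $s>k+1$ open without a conjecture. We solve the problem for $k=4$ and all $s$ and $t$. The function is polynomial in $n$ if $t$ is at most the largest number of balanced quartets in a binary tree with $s$ leaves, and it is $2^{n^{\Theta(1)}}$ otherwise. More generally, an ordered $4$-graph has polynomial Ramsey number against $P_n$ exactly when it embeds in both the local maximum and the local minimum hypergraph of the stepping-up construction. The proof finds a binary tree along which the lengths of blue paths decrease, and then analyzes the local extrema in this tree. For every even $k\ge 6$, we also locate the transition from polynomial growth up to a factor that tends to $2^k/(2^k-2)$ as $s\to\infty$.
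\end{abstract}

\section{Introduction}
An \emph{ordered $k$-graph} is a $k$-uniform hypergraph with a linear order on its vertices, and all copies of ordered $k$-graphs are required to respect the order. We write $K_s^{(k)}$ for the complete one on $s$ vertices. The \emph{monotone path} $P_n$ has vertices $v_1<\cdots<v_n$, and its edges are the sets of $k$ consecutive vertices. For a family $\mathcal F$ of ordered $k$-graphs, $r_k(\mathcal F,P_n)$ is the least $N$ such that each red/blue coloring of the $k$-subsets of $[N]$ has a red member of $\mathcal F$ or a blue $P_n$. Ramsey numbers of monotone paths go back to Erd\H{o}s and Szekeres \cite{ES}, and their tower heights were found in \cite{FPSS,MSh}. Here the tower function is given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

In 1972, Erd\H{o}s and Hajnal \cite{EH} asked how many vertices force either a blue $K_n^{(k)}$ or $s$ vertices spanning at least $t$ red edges. They predicted that, as $t$ increases, the answer changes from polynomial to exponential at a specific value of $t$, and then climbs through the higher towers. The first transition was determined by Mubayi and Razborov \cite{MR} for $k\ge4$, and by Ascoli, He and Yu \cite{AHY} for $k=3$. For the later transitions when $s=k+1$, see \cite{MS,BHLW}. Very recently, Gishboliner, Hajebi and Li \cite{GHL} characterized the $3$-graphs whose Ramsey numbers against cliques are polynomial, as conjectured in \cite{CFG}.

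Mubayi \cite{Mub} considered the same question with the blue clique replaced by $P_n$. Thus
\[
r_k(s,t;P_n)=r_k(\mathcal F,P_n),
\]
where $\mathcal F$ consists of the ordered $k$-graphs with $s$ vertices and $t$ edges. For $s=k+1$ and $3\le t\le k$, he proved the upper bound $\twr_{t-2}(n^{O(1)})$ and conjectured that its height is correct. He also showed that $r_k(k+1,3;P_n)\le 16n$ and $r_4(5,4;P_n)>2^{n-2}$. For larger $s$ he raised the following problem, and remarked that he was not ready to conjecture the answer.

\begin{problem}[Mubayi \cite{Mub}]\label{prob}
For $s>k+1$, determine the tower growth rate of $r_k(s,t;P_n)$ as $t$ grows from $2$ to $\binom sk$.
\end{problem}

Gishboliner, Jin and Sudakov \cite{GJS} proved that $r_3(K_s^{(3)},P_n)$ is polynomial in $n$ for each fixed $s$. Hence $k=4$ is the first uniformity in which a transition occurs.

In this paper, we solve Problem \ref{prob} for $k=4$. Set $b(1)=0$ and
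\[
b(s)=\max\left\{b(x)+b(y)+\binom x2\binom y2:\ x+y=s,\ x,y\ge1\right\}.
\]
This is the largest number of balanced quartets (sets of four leaves inducing two cherries) in a rooted binary tree with $s$ leaves. Its values for $s=5,\ldots,10$ are $3,9,19,38,64,106$, and $b(s)=(3/7+o(1))\binom s4$, see \cite{CSW}.

\begin{theorem}\label{main-1}
Fix $s\ge5$ and $2\le t\le\binom s4$. If $t\le b(s)$, then $r_4(s,t;P_n)\le n^{O(1)}$. If $t>b(s)$, then $2^{n-2}<r_4(s,t;P_n)\le 2^{n^{O(1)}}$.
\end{theorem}

We deduce this from a classification that applies to all ordered $4$-graphs. Let $T_d=\{0,1,\ldots,2^d-1\}$, and let $\delta(u,v)$ be the highest binary digit in which $u$ and $v$ differ. For $v_1<v_2<v_3<v_4$, put $\delta_i=\delta(v_i,v_{i+1})$. Define two ordered $4$-graphs on $T_d$ as follows. The edges of $H_d^{\max}$ are the $4$-sets with a \emph{local maximum} $\delta_1<\delta_2>\delta_3$, and the edges of $H_d^{\min}$ are those with a \emph{local minimum} $\delta_1>\delta_2<\delta_3$. The first of these is the hypergraph behind Mubayi's bound on $r_4(5,4;P_n)$. We show that these two constructions are the only obstructions to polynomial growth.

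\begin{theorem}\label{main-2}
Fix a nonempty family $\mathcal F$ of ordered $4$-graphs. If, for some $d$, each of $H_d^{\max}$ and $H_d^{\min}$ contains a member of $\mathcal F$, then $r_4(\mathcal F,P_n)\le n^{O(1)}$. Otherwise,
\[
2^{\lfloor (n-1)/2\rfloor}<r_4(\mathcal F,P_n)\le 2^{n^{O(1)}}.
\]
\end{theorem}

The main work lies in the polynomial bound. Given a coloring on a polynomial number of vertices with no large red clique and no blue $P_n$, we find a binary tree of any fixed depth in which no blue path joins a decreasing $\delta$-sequence in a left subtree to one in the corresponding right subtree (see Lemma \ref{key}). A Ramsey theorem for trees then makes the color of an edge depend only on its shape, and two short $\delta$-sequences show that either all local maxima or all local minima are red.

Lemma \ref{key} holds in every uniformity. To state what it gives, let $1\le a\le k-1$, and define
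\[
m_a(s)=\max_{0\le x\le s}\binom xa\binom{s-x}{k-a},\qquad
g_a(s)=\max_{x+y=s,\ x,y\ge1}\left\{g_a(x)+g_a(y)+\binom xa\binom y{k-a}\right\},
\]
where $g_a(1)=0$.

\begin{theorem}\label{main-3}
Fix $s>k\ge4$. If $t\le\min_a m_a(s)$, then $r_k(s,t;P_n)\le n^{O(1)}$. If $t>\min_a g_a(s)$, then $r_k(s,t;P_n)>2^{\lfloor (n-2)/k\rfloor}$.
\end{theorem}

\begin{corollary}\label{coro}
Let $k\ge4$ be even and $s>k$. The largest $t\le\binom sk$ for which $r_k(s,t;P_n)$ is polynomial in $n$ satisfies
\[
\frac{1}{2^k}\binom k{k/2}\binom sk\le t\le\frac{1}{2^k-2}\binom k{k/2}\frac{s^k}{k!}.
\]
\end{corollary}

\noindent\textit{Remark.} As $\min_a m_a(k+1)=\lceil k/2\rceil+1$, the height $t-2$ conjectured for $s=k+1$ is not attained when $4\le t\le\lceil k/2\rceil+1$.
\medskip

Our proof of Lemma \ref{key} uses compactness and gives no explicit exponent. For $k\ge5$, we do not determine the first transition exactly, and we say nothing about the later ones.

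\begin{question}
For $k\ge5$ and all $s>k$, what is the largest $t$ such that $r_k(s,t;P_n)$ is polynomial in $n$?
\end{question}

\section{Properties of binary trees}
We use the notation of the Erd\H{o}s--Hajnal stepping-up construction, see \cite{GRS}. For $S=\{v_1<\cdots<v_r\}\subseteq T_d$, let $\delta(S)=(\delta_1,\ldots,\delta_{r-1})$, where $\delta_i=\delta(v_i,v_{i+1})$.
\medskip

\textbf{Property I.} If $u<v<w$, then $\delta(u,v)\ne\delta(v,w)$, and $\delta(u,w)$ is the larger of the two. Consequently, the largest term of $\delta(S)$ occurs only once.
\medskip

If this largest term is $\delta_a$, we call $\{v_1,\ldots,v_a\}$ the \emph{left part} and $\{v_{a+1},\ldots,v_r\}$ the \emph{right part} of $S$. All singletons have the same \emph{shape}, and the shape of a larger set is the ordered pair formed by the shapes of its two parts. So a shape is a plane binary tree whose leaves are the elements of $S$. A subset of $S$ that meets both parts of $S$ is divided by them into its own two parts. By induction, this gives the next property.
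\medskip

\textbf{Property II.} The increasing bijection between two sets of the same shape preserves the shapes of all subsets.
\medskip

\textbf{Property III.} Every sequence of distinct numbers from $\{0,\ldots,d-1\}$ equals $\delta(S)$ for some $S\subseteq T_d$: take $v_1=0$ and $v_{i+1}=v_i+2^{\delta_i}$. In particular, every shape with at most $d+1$ leaves occurs in $T_d$.
\medskip

We call $S$ a \emph{right comb} if $\delta(S)$ is decreasing, and a \emph{left comb} if it is increasing. Sets of size one or two are both. A subset of a comb is a comb of the same kind. There are five shapes of $4$-sets: the two combs, the local maximum, the local minimum with $\delta_1<\delta_3$, and the local minimum with $\delta_1>\delta_3$.

We shall need Ramsey's theorem for trees, which goes back to Deuber \cite{Deu}. It appears in \cite{Bod} as the Ramsey property of convexly ordered binary branching $C$-relations. Applying it once for each shape with $k$ leaves gives the following form.

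\begin{lemma}[\cite{Deu,Bod}]\label{tree}
For all $k$ and $d$ there is $D$ such that, for every red/blue coloring of the $k$-subsets of $T_D$, some $T\subseteq T_D$ has the same shape as $T_d$ and the color of a $k$-subset of $T$ depends only on its shape.
\end{lemma}

\section{The lower bound for $r_k(s,t;P_n)$}
The first part of the next lemma extends the construction that Mubayi \cite{Mub} gave for $k=4$ and $a=2$.

\begin{lemma}\label{constr}
Let $D\ge1$.
\begin{enumerate}
\item[\textbf{(i)}] Let $1\le a\le k-1$, and color a $k$-subset of $T_D$ red exactly when its left part has size $a$. Then a blue path has at most $1+(\max\{a,k-a\}-1)D$ vertices. Every $s$-set spans at most $g_a(s)$ red edges, with equality for some $s$-set if $D\ge s-1$.
\item[\textbf{(ii)}] Color a $4$-subset of $T_D$ red exactly when it is an edge of $H_D^{\min}$. Then a blue path has at most $2D$ vertices.
\end{enumerate}
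\end{lemma}

\noindent\emph{Proof of Lemma \ref{constr}.} For \textbf{(i)}, consider the vertex set of a blue path. If its left part had at least $a$ vertices and its right part at least $k-a$, then one edge of the path would be red. So one part has fewer than $\max\{a,k-a\}$ vertices. The other is a blue path within one half of $T_D$, and the bound follows by induction on $D$. If an $s$-set has parts of sizes $x$ and $y$, then exactly $\binom xa\binom y{k-a}$ red edges meet both parts. The claims about $g_a(s)$ follow by induction and Property III.

For \textbf{(ii)}, the $\delta$-sequence of a blue path has no local minimum. By Property I, it strictly increases and then strictly decreases. Hence it has at most $2D-1$ terms.\hfill$\Box$
\medskip

For $k=4$ and $a=2$, the red edges in \textbf{(i)} are those of $H_D^{\max}$, and $g_2(s)=b(s)$. Thus Lemma \ref{constr} proves the lower bounds in Theorems \ref{main-1}, \ref{main-2} and \ref{main-3}. Next we check that using local minima cannot lower the threshold $b(s)$.

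\begin{lemma}\label{count}
For $s\ge5$ and $d\ge s-1$, some $s$ vertices span at least $b(s)$ edges of $H_d^{\min}$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{count}.} Put $\beta(s)=s(s-1)(s-2)(3s-5)/168$. Then $\beta(1)=0$ and
\[
\beta(x+y)-\beta(x)-\beta(y)-\binom x2\binom y2=\frac{xy(x-y)^2}{14}\ge0,
\]
so $b(s)\le\beta(s)$ by induction. By Property III, it is enough to find a shape with $s$ leaves and at least $\beta(s)$ local minima among its $4$-subsets.

Suppose that $s\ge11$. Form a random shape by splitting off one leaf at a time, on the left or on the right according to a fair coin. Four leaves form a local minimum exactly when the first two of them to be split off go to opposite sides. So the expected number of local minima is $\frac12\binom s4$. This is at least $\beta(s)=\frac{3s-5}{7(s-3)}\binom s4$, as $s\ge11$.

For $5\le s\le10$, take a shape whose left part has $x$ leaves and whose right part is a left comb. It has at least $x\binom{s-x}3$ local minima. With $x=1,1,1,2,2,2$, these numbers are $4,10,20,40,70,112$, while $\lceil\beta(s)\rceil=4,10,20,38,66,108$.\hfill$\Box$

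\section{The upper bound for $r_k(s,t;P_n)$}
All of our polynomial bounds come from the following lemma, which we prove in Section \ref{sec-key}.

\begin{lemma}\label{key}
For all $k\ge3$, $s$ and $d$ there is $C$ with the following property. Let $n\ge k$ and $N\ge n^C$, and color the $k$-subsets of $[N]$ with no red $K_s^{(k)}$ and no blue $P_n$. Then there is an increasing map $\iota:T_d\to[N]$ such that
\begin{itemize}
\item[$(\ast)$] if $X,Y\subseteq T_d$ are right combs of size $k-1$ that form the left and right parts of $X\cup Y$, then no blue path starts with $\iota(X)$ and ends with $\iota(Y)$.
\end{itemize}
\end{lemma}

We identify $T_d$ with its image. By Property II, $(\ast)$ passes to subsets having the shape of a smaller complete tree. So by Lemma \ref{tree}, after increasing $C$, we may also assume that the color of a $k$-subset of $T_d$ depends only on its shape. We then speak of red and blue shapes.
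\medskip

\noindent\emph{Proof of Theorem \ref{main-2}.} Suppose that $F_1\subseteq H_d^{\max}$ and $F_2\subseteq H_d^{\min}$ are members of $\mathcal F$, and let $s\ge4$ be at least the order of $F_1$. We may assume that $d\ge\max\{6,s\}$. Suppose for a contradiction that a coloring on $N\ge n^C$ vertices has no red member of $\mathcal F$ and no blue $P_n$. It has no red $K_s^{(4)}$, so we obtain $T_d$ as above.

Both combs on four vertices are blue, since otherwise a comb on $s$ vertices would be a red clique. The local maximum is blue, since otherwise $T_d$ would contain a red $F_1$. By Property III, there are $S_1,S_2\subseteq T_d$ with
\[
\delta(S_1)=(1,0,4,3,2)\qquad\text{and}\qquad\delta(S_2)=(2,0,1,5,4,3).
\]
In each of these sets, the first three vertices $X$ and the last three vertices $Y$ are right combs, and they are the left and right parts of $X\cup Y$. By $(\ast)$, each set has four consecutive vertices forming a red edge.

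In $S_1$, the sequences $(0,4,3)$ and $(4,3,2)$ are blue, so $(1,0,4)$ is red. In $S_2$, the sequences $(0,1,5)$, $(1,5,4)$ and $(5,4,3)$ are blue, so $(2,0,1)$ is red. Hence both shapes of local minima are red. This gives a red copy of $H_d^{\min}$, and therefore of $F_2$, a contradiction.

It remains to show that $r_4(K_s^{(4)},P_n)\le2^{n^{O(1)}}$ for fixed $s$. Let $m=r_3(K_{s-1}^{(3)},P_{n-1})+1$, which is polynomial in $n$ by \cite{GJS}. The Erd\H{o}s--Rado argument \cite{ER} finds, among $2^{m^3}$ vertices, a sequence $x_1<\cdots<x_m$ in which the color of a $4$-set depends only on its first three vertices. This defines a coloring of the triples of $\{x_1,\ldots,x_{m-1}\}$, which has a red $K_{s-1}^{(3)}$ or a blue $P_{n-1}$. Adding $x_m$ gives a red $K_s^{(4)}$ or a blue $P_n$.\hfill$\Box$
\medskip

\noindent\emph{Proof of Theorem \ref{main-1}.} If $t\le b(s)$, then by Lemmas \ref{constr} and \ref{count}, both $H_{s-1}^{\max}$ and $H_{s-1}^{\min}$ have $s$ vertices spanning at least $t$ edges. Theorem \ref{main-2} gives the polynomial bound. If $t>b(s)$, the lower bound is Lemma \ref{constr}\textbf{(i)} with $D=n-2$, and the upper bound was proved above.\hfill$\Box$
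\medskip

\noindent\emph{Proof of Theorem \ref{main-3}.} Let $t\le\min_a m_a(s)$ and $d=s+2k$. Suppose that a coloring on $N\ge n^C$ vertices has no blue $P_n$ and that every $s$-set spans fewer than $t$ red edges. Then there is no red $K_s^{(k)}$, and we again obtain $T_d$. Take a set whose two parts are right combs of size $k-1$. By $(\ast)$, some $k$ consecutive vertices of it form a red edge. So for some $1\le a\le k-1$, the shape whose parts are right combs of sizes $a$ and $k-a$ is red.

An $s$-set whose parts are right combs of sizes $x$ and $s-x$ now spans at least $\binom xa\binom{s-x}{k-a}$ red edges. For the best $x$ this is $m_a(s)\ge t$, a contradiction. The lower bound was proved in Lemma \ref{constr}.\hfill$\Box$
\medskip

\noindent\emph{Proof of Corollary \ref{coro}.} Let $h=k/2$. Choosing $x$ from the binomial distribution with parameters $s$ and $a/k$ shows that $m_a(s)\ge\rho_a\binom sk$, where $\rho_a=\binom ka a^a(k-a)^{k-a}/k^k$. The ratio
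\[
\frac{\rho_{a+1}}{\rho_a}=\frac{(1+1/a)^a}{(1+1/(k-a-1))^{k-a-1}}
\]
is less than $1$ for $a<h$ and greater than $1$ for $a\ge h$. So $\rho_a\ge\rho_h=2^{-k}\binom kh$.

On the other hand, the AM--GM inequality gives $(x+y)^k-x^k-y^k\ge(2^k-2)(xy)^h$. By induction, $g_h(s)\le s^k/((2^k-2)\,h!^2)$. Now apply Theorem \ref{main-3}.\hfill$\Box$

\section{The proof of Lemma \ref{key}}\label{sec-key}
We build the tree from right to left. Each left subtree is made to continue a blue path that is at least as long as any path ending in a right comb of the right subtree. To avoid a hierarchy of constants, we work in an ultrapower with the generic tuples of Hrushovski's coarse pseudofinite dimension \cite{Hru}, see also \cite{BB}. The few facts needed about them are proved below.

Suppose that the lemma fails for some $k$, $s$ and $d$. Then for every $i$ there is a counterexample $\chi_i$ with parameters $n_i\ge k$ and $N_i\ge n_i^{\,i}$. As in \cite{FPSS,MSh,GJS}, we label each increasing $(k-1)$-tuple $X$ by the largest number $\phi_i(X)$ of vertices in a blue path ending with $X$. Here $X$ itself counts as a path, so $1\le\phi_i(X)<n_i$. Tuples that are not increasing receive the label $0$. Then
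\begin{equation}\label{step}
\phi_i(v_2,\ldots,v_k)>\phi_i(v_1,\ldots,v_{k-1})\quad\text{whenever $v_1<\cdots<v_k$ form a blue edge.}
\end{equation}
Call an increasing map $\iota$ on $T_d$ \emph{descending} if $\phi_i(\iota(X))>\phi_i(\iota(Y))$ for all $X,Y$ as in $(\ast)$. By (\ref{step}), a descending map satisfies $(\ast)$, so no $\chi_i$ has one.

Take an ultrapower of $(\mathbb N,+,\times)$ by a nonprincipal ultrafilter on the indices $i$, coding finite objects by integers. Let $n,N,\chi,\phi$ be the resulting objects, and put $V=[N]$. By \L o\'s's theorem, $\chi$ has no red $K_s^{(k)}$, it satisfies (\ref{step}), and it has no descending map on $T_d$. Moreover, $(n+1)^j\le N^{\varepsilon}$ for every standard integer $j$ and every standard $\varepsilon>0$. The ultrapower is \emph{saturated} in the sense that a countable family of definable sets with nonempty finite intersections has a common point \cite{CK}. We shall construct a descending map, which will be a contradiction.

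From now on, a \emph{tuple} is a possibly empty sequence of vertices of $V$ of standard finite length, and $\varepsilon$ is a standard positive rational. An object is \emph{definable over} a tuple $b$ if it is defined by a formula with parameters among $n,N,\chi$ and the entries of $b$. There are countably many such formulas. Sizes of definable subsets of $V^r$ are definable, and so is $\phi$. We use the following notions.
\begin{itemize}
\item A definable set $Z\subseteq V^r$ is \emph{thin} if $|Z|\le N^{r-\varepsilon}$ for some $\varepsilon$. A finite union of thin sets is thin.
\item A tuple is \emph{generic over} $b$ if it lies in no thin set definable over $b$. It is \emph{generic} if this holds with $b$ empty.
\item We write $a\equiv a'$, and say that $a$ and $a'$ have the same \emph{type}, if they satisfy the same formulas with parameters $n,N,\chi$.
\item For vertices $u,v$, we write $u\approx_b v$ if $f(u)=f(v)$ for every function $f:V\to\{0,\ldots,n\}$ definable over $b$. Taking indicator functions shows that this implies $(b,u)\equiv(b,v)$.
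\end{itemize}
Whether $a$ is generic over $b$ depends only on the type of $(a,b)$, and whether $u\approx_bv$ depends only on the type of $(b,u,v)$. The next two properties follow at once from saturation.
\medskip

\textbf{Property IV.} If $a\equiv a'$, then for every tuple $b$ there is $b'$ with $(a,b)\equiv(a',b')$.
\medskip

\textbf{Property V.} If the finite intersections of a countable family of definable subsets of $V^r$ are not thin, then for every $b$ the family has a common point that is generic over $b$. In particular, if $a$ is generic over $c$, then some $a'$ with $(c,a')\equiv(c,a)$ is generic over $(b,c)$.
\medskip

\textbf{Property VI.} A tuple $(a,b)\in V^r\times V^{r'}$ is generic if and only if $a$ is generic and $b$ is generic over $a$.
\medskip

Indeed, if $a$ lies in a thin set $Z$, then $(a,b)\in Z\times V^{r'}$. If $b\in Z_a$, where $Z_a$ is definable over $a$ and $|Z_a|\le N^{r'-\varepsilon}$, then $(a,b)$ lies in the thin set of all $(a',b')$ with $b'\in Z_{a'}$ and $|Z_{a'}|\le N^{r'-\varepsilon}$. Conversely, suppose that $(a,b)\in Z$ with $|Z|\le N^{r+r'-2\varepsilon}$. At most $N^{r-\varepsilon}$ fibers of $Z$ have size above $N^{r'-\varepsilon}$, so either $a$ or $b$ fails the stated condition. In particular, permutations and subtuples of generic tuples are generic.
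\medskip

\textbf{Property VII.} Suppose that $a\in Z\subseteq V^r$ is generic over $b$, and that $Z$ and $f:Z\to\{0,\ldots,n\}$ are definable over $b$. Then $\{a'\in Z:f(a')=f(a)\}$ is not thin.
\medskip

This holds because the union of the fibers of $f$ of size at most $N^{r-\varepsilon}$ is thin and definable over $b$.

Let $(a,x)$ be generic, where $x$ is a vertex. A \emph{twin of $x$ over $a$} is a vertex $y<x$ such that $(a,y,x)$ is generic and $y\approx_ax$. Given such a twin, we call $(a,y,x)$ \emph{persistent} if, for every $b$ with $(a,b,x)$ generic, there is a twin $y'$ of $x$ over $(a,b)$ with $(a,y',x)\equiv(a,y,x)$.

\begin{claim}\label{persist}
For every generic $(a,x)$ there is $y$ such that $(a,y,x)$ is persistent. Moreover, if $a'$ is a subtuple of $a$, then $(a',y,x)$ is also persistent.
\end{claim}

\noindent\emph{Proof of Claim \ref{persist}.} We first show that $x$ has a twin over $(a,b)$ whenever $(a,b,x)$ is generic. Take finitely many functions $f_1,\ldots,f_j:V\to\{0,\ldots,n\}$ definable over $(a,b)$, and put
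\[
Z_u=\{v<u:\ f_\ell(v)=f_\ell(u)\text{ for all }\ell\le j\}.
\]
At most $(n+1)^j(N^{1-\varepsilon}+1)$ vertices $u$ satisfy $|Z_u|\le N^{1-\varepsilon}$. They form a thin set definable over $(a,b)$, which therefore misses $x$. So $Z_x$ is not thin, and Properties V and VI provide a twin.

Call a set $Z\subseteq V$ definable over $(a,x)$ \emph{avoidable} if, for some $b$ with $(a,b,x)$ generic, it contains no twin of $x$ over $(a,b)$. We have just seen that $V$ is not avoidable. Suppose that $Z_1$ and $Z_2$ are avoidable, with witnesses $b_1$ and $b_2$. By Properties V and VI, there is $b_2'$ such that $(a,x,b_2')\equiv(a,x,b_2)$ and $(a,b_1,b_2',x)$ is generic. By Property IV, $b_2'$ is still a witness for $Z_2$. A twin over $(a,b_1,b_2')$ is a twin over both $(a,b_1)$ and $(a,b_2')$, so $Z_1\cup Z_2$ is avoidable.

Thus the avoidable sets form a proper ideal in the Boolean algebra of subsets of $V$ definable over $(a,x)$. Choose an ultrafilter $\mathcal U$ of this algebra that contains no avoidable set. For each $b$ with $(a,b,x)$ generic, being a twin of $x$ over $(a,b)$ is a conjunction of countably many definable conditions. By saturation, some such twin lies in all members of $\mathcal U$. Let $y$ be one obtained for empty $b$. Every $y'\in\bigcap\mathcal U$ satisfies $(a,y',x)\equiv(a,y,x)$, so $(a,y,x)$ is persistent.

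Finally, let $a'$ be a subtuple of $a$, and let $(a',b,x)$ be generic. Choose $b'$ with $(a',x,b')\equiv(a',x,b)$ and $(a,b',x)$ generic. There is a twin $y'$ of $x$ over $(a,b')$ with $(a,y',x)\equiv(a,y,x)$. Property IV gives $y''$ with $(a',x,b,y'')\equiv(a',x,b',y')$, and $y''$ is the required twin over $(a',b)$.\hfill$\Box$

\begin{claim}\label{family}
There is a nonempty family $\mathcal G$ of nonempty tuples, closed under $\equiv$, with the following properties.
\begin{enumerate}
\item[\textbf{(I)}] Every member is generic and increasing, and all its $k$-subsets are blue.
\item[\textbf{(II)}] Deleting an entry other than the last one from a member gives a member.
\item[\textbf{(III)}] If $(a,z)\in\mathcal G$ and $(a,b,z)$ is generic, then $(a,y,z)\in\mathcal G$ for some twin $y$ of $z$ over $(a,b)$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of Claim \ref{family}.} Fix a generic vertex $x$. By Claim \ref{persist}, choose $y_1,y_2,\ldots$ so that $(y_1,\ldots,y_j,x)$ is persistent for every $j$. Since $y_j\approx_{(y_1,\ldots,y_{j-1})}x$, we have $y_1<y_2<\cdots<x$, and
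\[
\chi(y_{i_1},\ldots,y_{i_k})=\chi(y_{i_1},\ldots,y_{i_{k-1}},x)\quad\text{for }i_1<\cdots<i_k.
\]
By the infinite Ramsey theorem, we can pass to an infinite subsequence on which the right side is constant. This color is blue, as there is no red $K_s^{(k)}$.

Let $\mathcal G$ consist of all tuples having the same type as some $(y_{i_1},\ldots,y_{i_r},x)$, where $r\ge0$ and $i_1<\cdots<i_r$ are indices from the subsequence. Then \textbf{(I)} and \textbf{(II)} are clear. By Property IV, it suffices to check \textbf{(III)} when $(a,z)=(y_{i_1},\ldots,y_{i_r},x)$. In that case, take an index $j$ of the subsequence beyond all of $i_1,\ldots,i_r$. By Claim \ref{persist}, the tuple $(a,y_j,x)\in\mathcal G$ is persistent, which gives the required twin.\hfill$\Box$
\medskip

Next we show that a large label attained at one vertex can be matched or exceeded at any equivalent vertex.

\begin{claim}\label{transfer}
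Suppose that $(a,e,w)\in\mathcal G$, where $e$ has length $k-2$, and that $y\approx_aw$. If $(a,b,y)$ is generic, then there is $e'$ such that $(a,e',y)\in\mathcal G$, the tuple $(a,b,e',y)$ is generic, and $\phi(e',y)\ge\phi(e,w)$.
\end{claim}

\noindent\emph{Proof of Claim \ref{transfer}.} Put $c=\phi(e,w)\ge1$. Fix a formula $\theta$ satisfied by $(a,e,w)$, and let
\[
Z_\theta(u,j)=\{e'\in V^{k-2}:\ \theta(a,e',u)\text{ and }\phi(e',u)\ge j\}.
\]
Given $\varepsilon$, let $f(u)$ be the largest $j\le n$ with $|Z_\theta(u,j)|>N^{k-2-\varepsilon}$, and let $f(u)=0$ if there is none. This function is definable over $a$. Since $e$ is generic over $(a,w)$, Property VII gives $f(w)\ge c$. Hence $f(y)\ge c$ as well.

As $\varepsilon$ was arbitrary, $Z_\theta(y,c)$ is not thin. These sets, for varying $\theta$, are closed under finite intersections. By Property V, they have a common point $e'$ that is generic over $(a,b,y)$. Then $(a,e',y)\equiv(a,e,w)$ and $\phi(e',y)\ge c$, and $(a,b,e',y)$ is generic by Property VI.\hfill$\Box$
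\medskip

We can now construct the tree. An increasing tuple of length $2^j$ is identified with $T_j$, so that its subsets have shapes.

\begin{claim}\label{build}
Let $j\ge0$ be standard, let $(a,z)\in\mathcal G$, and let $(a,b,z)$ be generic. Then there is an increasing tuple $T$ of length $2^j$ such that
\begin{enumerate}
\item[\textbf{(a)}] $(a,b,T)$ is generic, and $u\approx_{(a,b)}z$ for every $u\in T$;
\item[\textbf{(b)}] $(a,X)\in\mathcal G$ for every nonempty right comb $X\subseteq T$;
\item[\textbf{(c)}] $T$ is descending.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of Claim \ref{build}.} For $j=0$, take $T=(z)$. Assume the claim for $j$, with all choices of $a$, $b$ and $z$. We construct the two halves of a tuple for $j+1$, beginning with the right one.

By \textbf{(III)}, choose a twin $y$ of $z$ over $(a,b)$ with $(a,y,z)\in\mathcal G$. Apply the induction hypothesis with $(a,y)$ in place of $a$, and call the result $B$. Then $(a,b,B,y)$ is generic, and every $w\in B$ satisfies $w>y$ and $w\approx_{(a,b)}z\approx_{(a,b)}y$. Moreover,
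\begin{equation}\label{combs}
(a,y,X)\in\mathcal G\quad\text{and}\quad(a,X)\in\mathcal G\quad\text{for every nonempty right comb }X\subseteq B,
\end{equation}
where the second statement follows from \textbf{(II)}.

Suppose that $B$ has a right comb of size $k-1$. Let $(e,w)$ be one with the largest label, and call this label $c$. By (\ref{combs}) and Claim \ref{transfer}, applied with $(b,B)$ in place of $b$, there is $e'$ such that
\[
(a,e',y)\in\mathcal G,\qquad (a,b,B,e',y)\text{ is generic},\qquad\phi(e',y)\ge c.
\]
If $B$ has no such comb, let $e'$ be empty. The first two statements still hold, since $(a,y)\equiv(a,z)$.

Now apply the induction hypothesis with $(a,e')$, $(b,B)$ and $y$ in place of $a$, $b$ and $z$, and call the result $A$. Every $u\in A$ satisfies
\begin{equation}\label{clone}
u\approx_{(a,e',b,B)}y.
\end{equation}
In particular, $u$ is smaller than all vertices of $B$. So $T=(A,B)$ is increasing, and \textbf{(a)} holds.

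For \textbf{(b)}, right combs inside $B$ are covered by (\ref{combs}). A right comb $X\subseteq A$ has $(a,e',X)\in\mathcal G$, and so $(a,X)\in\mathcal G$ by \textbf{(II)}. Any other right comb has the form $(u,X)$, where $u\in A$ and $X\subseteq B$ is a right comb. In this case $(a,u,X)\equiv(a,y,X)$ by (\ref{clone}), and the latter lies in $\mathcal G$ by (\ref{combs}).

For \textbf{(c)}, let $X$ and $Y$ be right combs of size $k-1$ that form the left and right parts of $X\cup Y$. If they lie in the same half of $T$, the induction hypothesis applies. Otherwise $X\subseteq A$ and $Y\subseteq B$. Let $u$ be the first vertex of $X$. Since $(a,e',X)\in\mathcal G$, the tuple $(e',X)$ is increasing and all its $k$-subsets are blue. It has $2k-3\ge k$ vertices, so (\ref{step}) and (\ref{clone}) yield
\[
\phi(X)>\phi(e',u)=\phi(e',y)\ge c\ge\phi(Y).
\]
Hence $T$ is descending.\hfill$\Box$
\medskip

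Applying Claim \ref{build} with $j=d$, any member $(a,z)$ of $\mathcal G$ and empty $b$, we obtain a descending map on $T_d$. This contradiction proves Lemma \ref{key}.

\end{document}
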